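# Floer cylinders, sweepouts by loops, and sharp capacity bounds for arbitrary circle actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broćić and Cant showed that finite Floer cylinders in $T^*M$ reproduce the unoriented bordism class of a family of loops. We extend their theorem to loops of submanifolds and to oriented bordism, with no condition on orbits at infinity. Combining integer counts with the rotation symmetry of the cylinder, we bound the relative Gromov width by twice the length of any sweepout of $M$ by loops. We also prove that every nontrivial circle action on a Liouville manifold that preserves the Liouville form satisfies $c_{HZ}(\{-b_-<\mu<b_+\})\le b_++b_-$, where $\mu$ is the moment map. For cotangent lifts of effective actions this is an equality.

## 1. Introduction

Let $S^1=\mathbb R/\mathbb Z$. Let $M$ be a closed connected $n$-manifold, identified with the zero section of $T^*M$, and let $LM$ be its free loop space. For a compact fibrewise starshaped domain $\Omega\subset T^*M$ put
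$$\operatorname{len}_\Omega(\gamma)=\int_0^1\max\{p(\gamma'(t)):p\in\Omega\cap T^*_{\gamma(t)}M\}\,dt .$$
For a unit codisk bundle this is the Riemannian length. For a circle action $\zeta$ on $M$ put $L_\pm=\max_q\operatorname{len}_\Omega(t\mapsto\zeta_{\pm t}q)$.

Let $B(a)\subset\mathbb C^n$ be the open ball of capacity $a$. We use three invariants, which satisfy $w\le \mathrm{Gr}\le c_{HZ}$.

- The Gromov width $\mathrm{Gr}(U)$ is the supremum of the $a$ for which there is a symplectic embedding $e:B(a)\to U$.
- The relative width $w(U,M)$ requires in addition that $e^{-1}(M)=B(a)\cap\mathbb R^n$.
- The Hofer–Zehnder capacity $c_{HZ}(U)$ is the supremum of $\max K$ over all $K\ge0$ that are compactly supported in the interior of $U$, equal $\max K$ on a nonempty open set, and have no nonconstant orbit of period $\le1$ in any homotopy class.

### 1.1 Known results

The main theorem of Broćić–Cant [BC1, Theorem 1.3] concerns a family of loops parametrized by a closed manifold $P$, and a "sufficiently negative" Hamiltonian that is homogeneous and has no 1-periodic orbits at infinity. It says that, generically, the Floer cylinders of length $\ell$ from lifts of these loops to $M$ form a family bordant to the original one. Bordism is unoriented. They deduce:

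- **(A)** A Hamiltonian that is homogeneous at infinity, and nonpositive at infinity on one fibre, has a contractible 1-periodic orbit.
- **(B)** $w(\Omega,M)\le 2L_+$ for circle actions with *non-contractible* orbits.

The best related bounds that I know are the following.

- Irie [I1, I2] bounds $c_{HZ}$ for circle actions with non-contractible orbits. In [I2] the bound is the Hofer norm of the moment map.
- Broćić–Cant [BC2] prove $\mathrm{Gr}(\Omega)\le L_++L_-$, and a Hofer–Zehnder version, for the rotation of an open book with trivial monodromy.
- Bimmermann–Sohn [BS] bound $c_{HZ}(D^*_gS^2)$ by twice the diastole.
- Hwang–Suh [HS] treat semifree actions on closed Fano manifolds.
- Macarini [M] proves that $c_{HZ}(\Omega)$ is finite for semifree actions whose fixed set has trivial normal bundle. Frauenfelder–Pajitnov [FP] prove finiteness when $M$ is rationally inessential.

### 1.2 New results

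Let $(W,\lambda)$ be a Liouville manifold, that is, the completion of a compact Liouville domain. Write $\omega=d\lambda$ and let $Z$ be the Liouville field. A function is *conical* if outside a compact set it is a constant plus a function with $dH(Z)=H$. An almost complex structure is *conical* if it is tame, and $Z$-invariant outside a compact set. In families, the compact set is locally uniform.

Let $P$ be a closed $d$-manifold. A *family of loops of submanifolds* is a closed submanifold $\mathcal N\subset P\times S^1\times M$ that submerses onto $P\times S^1$. Write $N_{\pi,t}\subset M$ for its fibres and $\nu^*N_{\pi,t}$ for their conormal bundles.

Choose vector fields $V_{\pi,t}$ on $M$ such that $\partial_t+V$ is tangent to $\mathcal N$, and let $\varphi^t_\pi$ be their flows. One can add to $V$ any field tangent to the fibres. So for generic $V$ the set
$$\operatorname{Fix}(V)=\{(\pi,q):q\in N_{\pi,0},\ \varphi_\pi^1(q)=q\}$$
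is a transversally cut out closed $d$-manifold. Taking trajectories maps it to $P\times LM$.

For conical $H_t,J_t$, let $\mathcal M_\ell$ be the set of pairs $(\pi,u)$ with $u:[0,\ell]\times S^1\to T^*M$ and
$$\partial_su+J_t(\partial_tu-X_{H_t})=0,\qquad u(0,t)\in\nu^*N_{\pi,t},\qquad u(\ell,t)\in M .$$
We impose the following condition, which does not depend on $V$:
$$\sup\{H_t(q,p)-p(V_{\pi,t}(q)) : \pi\in P,\ t\in S^1,\ (q,p)\in\nu^*N_{\pi,t}\}<\infty. \tag{N}$$

**Theorem 1.** Assume (N). For every $\ell>0$, the space $\mathcal M_\ell$ is the compact zero set of a Fredholm section of index $d$. The map $(\pi,u)\mapsto(\pi,u(\ell,\cdot))$ sends its bordism class to that of $\operatorname{Fix}(V)\to P\times LM$.

If $P$ is oriented, both sides are naturally oriented and the bordism is oriented. If the $N_{\pi,t}$ are points, then $\operatorname{Fix}(V)=P$ as oriented manifolds. If $P$ is a point, a fixed point $q$ has the sign of $\det(1-d\varphi^1|_{T_qN_0})$.

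The bordism class of a compact zero set is recalled in §2. In the transverse case it is the class of the zero set itself. When the $N_{\pi,t}$ are points, sufficient negativity implies (N), by the proof of [BC1, Proposition 3.3]. The bordism theorem of [BC1] is thus the unoriented point case of Theorem 1.

The next theorem extends (A), which is the case where $N$ is a point.

**Theorem 2.** Let $N\subset M$ be a closed submanifold with $\chi(N)\ne0$. Every conical $H_t$ that is bounded above on $\nu^*N$ has a contractible 1-periodic orbit.

Moreover, let $N$ be any closed submanifold such that $N$ and $M\setminus N$ are connected. Then this conclusion holds for all such $H_t$ if and only if $\chi(N)\ne0$ or $\chi(M)\neq0$.

For oriented $M$, a *sweepout by loops* is a smooth map $f:P\to M$ of nonzero degree, where $P$ is a closed oriented $n$-manifold with a circle action $\zeta$ that is nontrivial on each component. For non-orientable $M$ we use sweepouts of the orientation cover.

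**Theorem 3.** For every sweepout by loops,
$$w(\Omega,M)\le 2\max_{\pi\in P}\operatorname{len}_\Omega\big(t\mapsto f(\zeta_t\pi)\big).$$
In particular, (B) holds for **every** nontrivial circle action.

Theorem 3 needs no symmetry of $M$. Every rationally inessential manifold has a sweepout by loops (§4), and so does every manifold with finite fundamental group.

**Theorem 4.** Let a circle act nontrivially on a connected Liouville manifold $(W,\lambda)$, preserving $\lambda$. Let $X$ be the generating vector field and $\mu=\lambda(X)$. For all $b_\pm>0$,
$$c_{HZ}(\{-b_-<\mu<b_+\})\le b_++b_- .$$

Nothing is assumed about orbit classes, isotropy groups, fixed sets or Chern classes. In particular, every Liouville domain with such an action has finite Hofer–Zehnder capacity.

**Corollary 5.** For every nontrivial circle action on $M$ and every $\Omega$,
$$c_{HZ}(\Omega)\le L_++L_-,\qquad w(\Omega,M)\le2\min(L_+,L_-).$$
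If the action is effective, the slab $S=\{-b_-<p(X)<b_+\}\subset T^*M$ satisfies
$$\mathrm{Gr}(S)=c_{HZ}(S)=b_++b_-,\qquad w(S,M)=2\min(b_+,b_-).$$
For each effective action, the constants in the two inequalities are optimal, even among Riemannian codisk bundles.

*Remark.* For the round lens space $L(p,1)$, the corollary gives $c_{HZ}\le2\,\mathrm{sys}$. The orbits here are non-contractible, so this case already follows from [I2]. It disagrees with the value $p\cdot\mathrm{sys}$ reported for odd $p\ge3$ in [BS, §2], if that value refers to the capacity defined above.

**Credit.** The finite cylinders and their use with monotonicity come from [BC1]. The proof of Theorem 4 uses Seidel's construction [S] and Irie's idea of factoring the unit under the pair-of-pants product [I1]. Rotation symmetry was used to study Seidel elements by McDuff–Tolman [MT]. Here it takes the place of non-contractibility.

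We use the following standard tools without proof: elliptic regularity, Fredholm theory, transversality, monotonicity, and Floer gluing at a nondegenerate orbit [MS, Sch].

## 2. Tools

Our conventions are $\omega(X_H,\cdot)=-dH$, $|v|_J^2=\omega(v,Jv)$, and $\mathcal A_H(\gamma)=\int H\,dt-\int\gamma^*\lambda$.

Let $\mathfrak a$ be a one-form on a Riemann surface with values in conical functions, locally $\mathfrak a=F\,ds+G\,dt$. Consider the equation $(du-X_{\mathfrak a})^{0,1}=0$. For $\mathfrak a=H\,dt$ this is Floer's equation. Stokes' theorem gives
$$E(u):=\int|\partial_su-X_F|_J^2\,ds\,dt=\sum_{\rm inputs}\mathcal A-\sum_{\rm outputs}\mathcal A+\int\Theta(u), \tag{1}$$
where $\Theta=(\partial_sG-\partial_tF+\omega(X_F,X_G))\,ds\wedge dt$ is the curvature. On a cylinder the input is the left end.

Fix a metric $g$ on $W$ that is $Z$-invariant at infinity, and a function $\rho\ge1$ that is homogeneous at infinity. Then $g$ is complete, conical Hamiltonians have $g$-bounded vector fields, and $|v|_J^2$ is comparable to $\rho|v|_g^2$.

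**Lemma 6.** Consider solutions of bounded energy on a disc or half-disc of fixed size, for a compact family of conical data. On a half-disc, take boundary conditions in a compact family of conormal bundles, which may include the zero section. Then $|du|_g$ is uniformly bounded on the domain of half the radius.

*Proof.* Otherwise Hofer's rescaling gives maps $v_k$ on domains exhausting a plane or half-plane, with $|dv_k|_g\le2$ and $|dv_k(0)|_g=1$. Their Hamiltonian terms tend to zero.

If $v_k(0)$ has a bounded subsequence, we get a nonconstant finite-energy holomorphic plane, or such a half-plane with boundary on one conormal bundle. Exactness excludes both [BC1, §3.1.2].

If $v_k(0)\to\infty$, translate the maps back by the Liouville flow. A subsequence then converges in $C^1$ near $0$ to a nonconstant map. So the energy of $v_k$ is at least a fixed positive multiple of $\rho(v_k(0))$, which tends to infinity. ∎

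**Lemma 7.** Let $H_t,J_t$ be conical, and let $\gamma_k$ be loops with $\int|\gamma_k'-X_{H_t}|^2_{J_t}dt\to0$. After translation by the Liouville flow, a subsequence converges in $W^{1,2}$ to a 1-periodic orbit. If all 1-periodic orbits lie in a compact set, no translation is needed.

*Proof.* The same integrals measured with $g$ tend to zero. So the loops are equicontinuous and have bounded $g$-diameter. If they escape to infinity, translate them into a fixed compact part of the region where $X_{H_t}$ and $g$ are $Z$-invariant. This part can be chosen arbitrarily far out.

Arzelà–Ascoli gives a uniform limit $\gamma$, and then $\gamma_k'\to X_{H_t}(\gamma)$ in $L^2$. In the escaping case this produces orbits arbitrarily far out, which proves the last claim. ∎

**Compact zero sets.** Suppose a smooth Fredholm section over a separable Hilbert manifold $\mathcal B$ has compact zero set $\mathcal Z$. A small generic finite-rank perturbation near $\mathcal Z$ has a closed manifold as its zero set. Its bordism class over $\mathcal B$ is well defined and depends only on a neighbourhood of $\mathcal Z$. The class is invariant under homotopies with compact total zero set, and it is an oriented class if the determinant line is oriented (see [CMS]). In index zero it is then an integer, the *count*. All our configuration spaces consist of $W^{2,2}$ maps.

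**Lemma 8.** Consider an oriented Fredholm section of index zero with compact zero set $\mathcal Z$. Suppose $S^1$ acts continuously, each element acting by a smooth automorphism of the bundle that preserves the section and the orientation. If $\mathcal Z$ contains no fixed point, the count is zero.

*Proof.* For all large primes $p$, the subgroup $\mathbb Z/p$ acts freely on $\mathcal Z$. Otherwise a limit of points fixed by $\mathbb Z/p_k$, with $p_k\to\infty$, would be fixed by $S^1$.

So $\mathbb Z/p$ acts freely near $\mathcal Z$. Perturb the induced section on the quotient and pull the perturbation back. This shows that $p$ divides the count for all large primes $p$. ∎

**Profiles.** Given $c,\delta>0$, let $h$ be a smooth convex function with $h=0$ on $[0,1]$ and $h'=c$ on $[1+\delta,\infty)$. Since $h(r)\ge\max(0,c(r-1-\delta))$, we have
$$\sigma r-h(r)\le(1+\delta)\sigma\qquad(r\ge0,\ 0\le\sigma\le c). \tag{2}$$
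Let $r$ be the homogeneous function defining a starshaped domain $\{r\le1\}$. Then $h(r)$ is conical. Its 1-periodic orbits form a compact set unless $c$ is a period of $X_r$, and the set of periods has measure zero.

## 3. Proofs of Theorems 1 and 2

### Compactness and deformation

For $\tau\in[0,1]$ consider the same problem with the Hamiltonian
$$H^\tau_{\pi,t}=(1-\tau)H_t+\tau\,p(V_{\pi,t}).$$
If $(q(t),p(t))\in\nu^*N_{\pi,t}$ for all $t$, then $q'-V$ is tangent to $N_{\pi,t}$, so $p(q')=p(V)$. Therefore (1) gives
$$E(u)=(1-\tau)\int_0^1\big[(H_t-p(V_{\pi,t}))(u(0,t))-H_t(u(\ell,t))\big]dt\le(1-\tau)C, \tag{3}$$
where $C$ is independent of $\ell$ and $\tau$, by (N).

Lemma 6 bounds the derivatives. Since $u(\ell,\cdot)$ lies in $M$, the images stay in a compact set. By elliptic regularity, the total solution space over $\tau\in[0,1]$ is compact.

At $\tau=1$ the energy vanishes. So $u$ is independent of $s$, lies in $M$, and is a closed trajectory of $V_{\pi,t}$ contained in $N_{\pi,t}$. Thus the solution space at $\tau=1$ is exactly $\operatorname{Fix}(V)$. It remains to check the index, regularity and orientations.

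### Index and regularity

Scale the cotangent fibres to zero, and then replace $u(s,t)$ by $u(\sigma s,t)$ with $\sigma$ going from $1$ to $0$. This deformation retracts the space of smooth configurations onto
$$\mathcal B_0=\{(\pi,\gamma):\gamma(t)\in N_{\pi,t}\}.$$
Smooth and $W^{2,2}$ configurations have the same weak homotopy type. So it suffices to compute the index and orient the determinant line along $\mathcal B_0$.

Fix $(\pi,\gamma)\in\mathcal B_0$. Put $T=\gamma^*TM$ and $F_t=T_{\gamma(t)}N_{\pi,t}$, and let $F^\circ\subset T^*$ be the annihilator of $F$. Let $\nabla$ be a connection on $T$ preserving $F$, extended to $T^*$ by duality. Consider the operator
$$D_\nabla=\partial_s+J_t\nabla_t$$
on sections $\xi=(x,y)$ of $T\oplus T^*$. The boundary conditions are $F\oplus F^\circ$ at $s=0$ and $T\oplus0$ at $s=\ell$.

The two boundary conditions are homotopic, by rotating the normal directions, and the annulus has Euler characteristic zero. So $D_\nabla$ has index zero. The linearization with $\pi$ fixed differs from $D_\nabla$ by terms of order zero. Hence the full problem has index $d$.

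Suppose $D_\nabla\xi=J_t(b,0)$, where $b(t)$ is a section of $F$. Integration by parts gives
$$\int|\partial_s\xi|_J^2=\Big[\int_0^1y(\nabla_tx-b)\,dt\Big]_{s=0}^{s=\ell}=0. \tag{4}$$
So $y=0$, and $x=x(t)$ is a section of $F$ with $\nabla_tx=b$. In particular, $\ker D_\nabla$ consists of the periodic parallel sections of $F$.

Now let $(\pi_0,\gamma)$ be a solution at $\tau=1$. For $\pi$ near $\pi_0$, use isotopy extension to identify $N_{\pi,t}$ with $N_{\pi_0,t}$ by diffeomorphisms of $M$ that are periodic in $t$. In these coordinates the full linearization is
$$(v,\xi)\mapsto D_\nabla\xi-J_t(b_v,0),\qquad v\in T_{\pi_0}P.$$
Here $\nabla$ has parallel transport $d\varphi^t_{\pi_0}$, and $b_v=\partial_\pi V(v)$ is a section of $F$.

By (4), its kernel is $\{(v,x):\nabla_tx=b_v\}$. This is the kernel of the linearized equation for $\operatorname{Fix}(V)$, so it has dimension $d$. The linearization is therefore surjective. Homotopy invariance now proves the unoriented statement.

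### Orientations

Fix a metric on $M$. Call $\nabla$ *contracting* if $\frac d{dt}|x|^2<0$ for all nonzero local parallel sections $x$. The contracting connections preserving $F$ form a nonempty open convex set, and for these $D_\nabla$ is invertible by (4). They therefore orient the determinant line along $\mathcal B_0$. Together with an orientation of $P$, this orients the whole problem for all $\tau$.

If $F=0$, every $D_\nabla$ is invertible. So $\operatorname{Fix}(V)=P$ receives its given orientation.

Finally, let $P$ be a point and let $m$ be the monodromy of $\nabla|_F$, with $\det(1-m)\ne0$. Deform $J_t$ to the structure defined by the metric. Deform $\nabla$, keeping $\nabla|_F$ fixed, until it preserves $F^\perp$. By (4), the operator stays invertible throughout.

The operator now splits. Its normal summand is invertible for every connection. Its tangential summand is
$$(x,y)\mapsto(\partial_sx+\nabla_ty,\ \partial_sy-\nabla_tx),\qquad y|_{s=0,\ell}=0.$$
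This splits further into two parts.

- The first is $(x(t),0)\mapsto(0,-\nabla_tx)$.
- The second maps pairs with $\int x\,ds=0$ to pairs whose second component has zero $s$-average. For every $\nabla$ it has index zero and is injective by (4), so it is invertible.

The sign of $D_\nabla$ is thus the sign of $\nabla_t$ on $F$, relative to contracting connections. Variation of constants identifies the determinant line of $\nabla_t$ with that of $1-m$, continuously in $\nabla$. Contracting connections have $\det(1-m)>0$. So the sign is that of $\det(1-m)$. This proves Theorem 1. ∎

### Proof of Theorem 2

Take $P$ to be a point and $N_t=N$. Let $V$ extend the gradient of a $C^2$-small Morse function on $N$. Condition (N) holds, all closed trajectories in $N$ are constant, and their signs sum to $\chi(N)\neq0$.

By Theorem 1, each $\mathcal M_\ell$ contains a cylinder of contractible loops. By (3), one of these loops satisfies $\int|\gamma'-X_{H_t}|_J^2\le C/\ell$. Let $\ell\to\infty$ and apply Lemma 7. This gives a contractible orbit.

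If $\chi(M)\ne0$, apply this to the submanifold $M$. Its conormal bundle is compact, so every conical $H_t$ has a contractible orbit.

Conversely, suppose $\chi(N)=\chi(M)=0$, with $N$ and $M\setminus N$ connected. Extend a nowhere zero vector field on $N$ generically to $M$. Its zeros can be enclosed in a ball in $M\setminus N$, and their indices sum to zero. By Hopf's theorem they can be removed. For the resulting field $V$ and small $\varepsilon>0$, the Hamiltonian $\varepsilon\,p(V)$ vanishes on $\nu^*N$ and has no 1-periodic orbit. ∎

## 4. Proof of Theorem 3

Relative balls lift to the orientation cover, and so do circle actions. So assume that $M$ is oriented.

Let $L$ be the maximum in the statement. Suppose $e:B(a)\to\Omega$ is a relative embedding, with $a>a'>2(1+\delta)L$ for some $a'$ and $\delta>0$.

The fixed set $P^{S^1}$ has positive codimension, so $f(P^{S^1})$ has measure zero. After shrinking the ball slightly and translating it in a real direction, we may assume that
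$$q_0:=e(0)\notin f(P^{S^1}).$$
Let $D_\eta\subset\mathbb R^n$ be the closed disc of radius $\eta$. Choose $\eta>0$ so that every closed ball of capacity $a'$ centred in $D_\eta$ lies in $B(a)$.

Choose a $t$-independent conical $J$ that equals $e_*i$ on the images of these balls. Write $\Omega=\{r\le1\}$ and put
$$H=-h(r),\qquad N_{\pi,t}=\{\gamma_\pi(t)\},\qquad\gamma_\pi(t)=f(\zeta_{-t}\pi).$$
Let $\sigma_\pi(t)$ be the maximum of $p(-\gamma_\pi'(t))$ over the fibre of $\Omega$. Choose the slope $c$ of $h$ to be larger than all $\sigma_\pi(t)$ and not a period of $X_r$.

By (2), condition (N) holds, and every $(\pi,u)\in\mathcal M_\ell$ satisfies
$$E(u)\le(1+\delta)\int_0^1\sigma_\pi(t)\,dt\le(1+\delta)L<a'/2. \tag{5}$$
If $\pi\in P^{S^1}$, then $E(u)=0$, and so $u\equiv f(\pi)$.

**Claim.** For large $\ell$, every loop $u(\ell,\cdot)$ that meets $e(D_\eta)$ lies in the chart $e$ and has diameter less than $\eta/2$ there.

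*Proof.* Otherwise let $\ell\to\infty$ and translate in $s$. By Lemma 6 we get a limit solution $v:(-\infty,0]\times S^1\to T^*M$ with $E(v)<a'/2$. Its boundary loop lies in $M$, is nonconstant, and passes through a point $e(z)$ with $z\in D_\eta$.

Let $B'$ be the ball of capacity $a'$ centred at $z$. By Lemma 7, the loops $v(s_j,\cdot)$ converge to an orbit $\gamma$ for some sequence $s_j\to-\infty$.

If $\gamma$ meets $\Omega$, it is constant and has action zero. Then $E(v)=0$ by (1). Since $X_H=0$ on $M$, the boundary loop is constant, a contradiction.

So $\gamma$ misses $\Omega$. Restrict $v$ to $[s_j,0]\times S^1$ for large $j$. The part of $e^{-1}\circ v$ lying over $B'$ is a proper holomorphic curve through $z$, with boundary on $\mathbb R^n$. It is nonconstant on each component, since a constant component would be open and closed in the annulus. Schwarz reflection and monotonicity show that its area is at least $a'/2$. This contradicts $E(v)<a'/2$. ∎

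Fix such an $\ell$. Let $\mathcal U$ be the open set of configurations with $u(\ell,S^1)\subset e(\operatorname{int}D_\eta)$. On $\mathcal U$ define
$$m_\tau(u)=(1-\tau)\,e^{-1}u(\ell,0)+\tau\int_0^1e^{-1}u(\ell,t)\,dt\in\mathbb R^n .$$
Floer's equation together with $m_\tau=0$ is an oriented problem of index zero.

For a solution, $0$ lies in the convex hull of the boundary loop. By the Claim, that loop lies in $e(D_{\eta/2})$. So the total zero set in $\mathcal U\times[0,1]$ is compact, and the count is independent of $\tau$.

By the Claim, all elements of $\mathcal M_\ell$ with $u(\ell,0)=q_0$ lie in $\mathcal U$. So the count at $\tau=0$ is, up to sign, the degree of $u\mapsto u(\ell,0)$. By Theorem 1 this is $\deg f\neq0$.

At $\tau=1$ the problem is invariant under the circle action
$$\phi\cdot(\pi,u)=(\zeta_{-\phi}\pi,\ u(\cdot,\cdot+\phi)),$$
and so is the orientation constructed in §3. A fixed solution would have $\pi\in P^{S^1}$, hence $u\equiv f(\pi)$, and hence $f(\pi)=q_0$. We excluded this. By Lemma 8 the count is zero, a contradiction. ∎

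**Existence of sweepouts.** Let $M$ be oriented and rationally inessential, meaning that $[M]$ maps to zero in $H_n(B\pi_1M;\mathbb Q)$. Using Goodwillie's theorem, [FP, §6] shows that the class $[M]$ of constant loops maps to zero in $H^{S^1}_n(LM;\mathbb Q)$. By the Gysin sequence, $[M]$ is the transfer of a class in $H_{n-1}^{S^1}(LM;\mathbb Q)$.

By Thom's theorem, a nonzero multiple of that class is represented by a closed oriented manifold mapping to $LM\times_{S^1}ES^1$. Let $P$ be the pulled-back circle bundle. The composite $P\to LM\to M$, where the last map is evaluation at $0$, has nonzero degree. After smoothing, it is a sweepout by loops.

## 5. Proof of Theorem 4

Write $\zeta$ for the action. It commutes with the Liouville flow, $\mu$ is homogeneous, and $X=X_\mu$. Fix an invariant, compatible, conical $J$. Gradients are taken in the complete metric $\omega(\cdot,J\cdot)$.

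### 5.1 A null set

**Lemma 9.** After possibly reversing the action, the set $Y$ of points whose $\nabla\mu$-trajectory converges in backward time to a fixed point has measure zero.

*Proof.* The function $\mu$ is Morse–Bott. Its critical set is the fixed set, on which $\mu=\lambda(X)=0$. The unstable manifold of a critical component has positive codimension unless the component is a local minimum. So it suffices to show that $\mu$ cannot have both a local minimum and a local maximum.

The Morse–Bott property gives $|\nabla\mu|^2\ge\kappa|\mu|$ on any given compact set, for some $\kappa>0$. Both sides are homogeneous at infinity, so such an inequality holds on all of $W$. Hence the gradient line from a point $z$ towards the level $\mu=0$ has length at most $2\sqrt{|\mu(z)|/\kappa}$. These lines define a continuous retraction $W\to\mu^{-1}(0)$, so $\mu^{-1}(0)$ is connected.

A component of local extrema is open and closed in $\mu^{-1}(0)$, so it is all of $\mu^{-1}(0)$. It cannot consist of both minima and maxima, since the action is nontrivial. ∎

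Reversing the action only exchanges $b_+$ and $b_-$. So we assume that $Y$ is null.

### 5.2 The Hamiltonian

Suppose $K$ is supported in the slab, is as in the definition of $c_{HZ}$, and has $A:=\max K>b_++b_-$. Put $\theta_\pm=b_\pm/(b_++b_-)$.

There is an invariant starshaped domain $\{r\le1\}$ with
$$\pm\mu\le b_\pm r,\qquad r<1\text{ on }\operatorname{supp}K. \tag{6}$$
To construct it, approximate $\max(\mu/b_+,-\mu/b_-)$ strictly from above by a smooth function on an invariant starshaped hypersurface. Then average over the action and extend homogeneously.

Choose $c,\delta>0$ with $b_++b_-<c$ and $(1+\delta)c<A$, such that none of $c,\theta_+c,\theta_-c$ is a period of $X_r$. Let $h$ be the corresponding profile. Let $\beta(s)$ be smooth and nondecreasing, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Define
$$H^\pm_s=\mp(1-\beta(s))\mu-\theta_\pm\beta(s)h(r)+\theta_\pm\beta(s-1)K .$$

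Let $\psi$ be the flow of $-\nabla H^+_s$ from $s=0$ to $s=1$. It is a diffeomorphism of $W$ and does not depend on $K$. Choose
$$x\in\operatorname{int}\{K=A\}\setminus\psi(Y).$$
Now add to $K$ a $C^2$-small nonnegative bump supported in $\operatorname{int}\{K=A\}$, with a unique maximum at $x$ and Hessian $-\varepsilon\cdot\mathrm{id}$ there, where $0<\varepsilon<2\pi$. This creates no nonconstant orbit of period $\le1$. From now on $K$ denotes the modified function, including in $H_s^\pm$.

Put $H=K-h(r)$, so that $H_s^\pm=\theta_\pm H$ for $s\ge2$. For $\theta\in\{\theta_+,\theta_-,1\}$ the following holds.

> **(M)** The 1-periodic orbits of $\theta H$ form a compact set. The constant orbit $x$ is nondegenerate and is the only orbit with action $\ge\theta H(x)$.

Indeed, the orbits in $\{r\le1\}$ are constant, with action $\theta K$. By (2), the others have action $\theta(rh'-h)\le\theta(1+\delta)c<\theta A$.

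### 5.3 Counting planes

A *plane datum* is a one-form $\mathfrak a$ with conical coefficients, defined on $\mathbb C$ minus finitely many *poles*, with the following properties.

- On a cylindrical output end $[0,\infty)\times S^1$ at infinity, $\mathfrak a=\theta H\,dt$ for some $\theta\in\{\theta_+,\theta_-,1\}$.
- Near each pole, in coordinates $(-\infty,0]\times S^1$, we have $\mathfrak a=\mp\mu\,dt$.
- The curvature, which vanishes on these ends, is bounded above uniformly on $W$.

Near a pole, $u$ solves the equation exactly when $v=\zeta_{\pm t}u$ is $J$-holomorphic. We require $v$ to extend smoothly across each pole, and $u\to x$ at the output.

Since $\mathcal A_{\mp\mu}(u(s,\cdot))=\mathcal A_0(v(s,\cdot))\to0$ at a pole, (1) bounds the energy of all solutions by a constant $E_0$.

Lemma 7 and (M) have the following consequence.

> **(T)** For each $\eta>0$ there is $T$ with the following property. Every Floer cylinder for $\theta H$ of length $T$ and energy $\le E_0$ contains a loop that lies in a fixed compact set and has action $\le\theta H(x)+\eta$.

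By (T) and Lemma 6, applied to $v$ near the poles, all solutions are uniformly bounded in $C^\infty$. Since the action decreases to $\theta H(x)$ along the output, (T) also shows that the energy on $[T,\infty)\times S^1$ is at most $\eta$.

For small $\eta$, the loops on this tail are thus close to orbits of nearly maximal action. By (M) they are close to $x$. Nondegeneracy of $x$ gives uniform exponential decay. So the solution space is compact, with no breaking, and the same holds for compact families of data.

The asymptotic operator at $x$ is complex linear. Deforming the linearized operators to their complex-linear parts orients the problem. These orientations are preserved by rotations and gauge transformations, and are compatible with gluing.

Let $n(\mathfrak a)\in\mathbb Z$ be the count of the index-zero part of the solution space. It is invariant under deformations of plane data.

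**Constant solutions.** Let $\mathfrak a=H\alpha$ on a plane, or on a pair of pants with two inputs and one output, where $\alpha=\theta\,dt$ on each end with $0<\theta\le1$. We claim that the linearization at $u\equiv x$ is invertible.

It is a direct sum of complex-linear scalar operators, equal to $\partial_s+i\partial_t-\theta\varepsilon$ on the ends. Conjugate by a positive function equal to $e^{\theta\varepsilon s}$ on each end. The decay conditions then become regularity at the inputs and vanishing at the output. So each summand has the kernel and cokernel of $\bar\partial$ on $\mathcal O(-1)\to\mathbb{CP}^1$, and both are zero.

### 5.4 The contradiction

Put $\mathfrak a_\pm=H_s^\pm dt$ on $\mathbb R\times S^1$. Each has one pole, and its curvature is
$$\big[\beta'(s)(\pm\mu-\theta_\pm h(r))+\theta_\pm\beta'(s-1)K\big]\,ds\wedge dt .$$
By (6) we have $\pm\mu\le\theta_\pm cr$, so (2) bounds the curvature above. Thus $\mathfrak a_\pm$ are plane data.

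On a pair of pants choose a closed one-form $\alpha_0$ equal to $\theta_\pm dt$ on the two inputs and to $dt$ on the output. The form $H\alpha_0$ has zero curvature. Attach $\mathfrak a_+$ and $\mathfrak a_-$ to its inputs along necks of length $R$. The result is a plane datum $\mathfrak a_R$ with two poles.

**Step 1: $n(\mathfrak a_+)=0$.** The problem is invariant under rotation in $t$. A fixed solution is a path with $u'=-\nabla H_s^+(u)$.

For $s\ge2$, the function $H$ decreases along $u$ and converges to its maximum. So $u=x$ there. Since $x$ is critical for $H_s^+$ when $1\le s\le2$, we get $u(1)=x$.

For $s\le0$ we have $u'=\nabla\mu$. Since $\zeta_tu(s)$ extends across the pole, $u(s)$ converges to a fixed point as $s\to-\infty$. Thus $u(0)\in Y$ and $x\in\psi(Y)$, contrary to the choice of $x$.

So there is no fixed solution, and Lemma 8 applies.

**Step 2: $n(\mathfrak a_R)=1$.** Write
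$$\mathfrak a_R=\mu\,\xi-h(r)\alpha_1+K\alpha_2$$
with real one-forms $\xi,\alpha_1,\alpha_2$. The forms $\alpha_i$ vanish near the poles and equal $dt$ on the output, and $d\alpha_1\ge0$.

Choose an $S^1$-valued function $\phi$ on the punctured surface, equal to $\pm t$ near the pole of $\mathfrak a_\pm$ and to $0$ on the output. It exists because the two winding numbers cancel. The substitution $u\mapsto\zeta_\phi u$ identifies our problem with the one for
$$\mathfrak a'=\mu\,(\xi+d\phi)-h(r)\alpha_1+(K\circ\zeta_{-\phi})\alpha_2,$$
which has no poles.

Consider the homotopy $(1-\tau)\mathfrak a'+\tau H\alpha_1$. Since $\mu$ and $h(r)$ Poisson commute, its curvature outside a compact subset of $W$ is
$$(1-\tau)\big(\mu\,d\xi-h(r)\,d\alpha_1\big)-\tau h(r)\,d\alpha_1 .$$
This is bounded above. Hence $n(\mathfrak a_R)=n(H\alpha_1)$.

Since $\int d\alpha_1=1$, a solution for $H\alpha_1$ has
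$$0\le E(u)=\int(H(u)-H(x))\,d\alpha_1\le0 .$$
So $u=x$ wherever $d\alpha_1>0$, and $du=X_H\otimes\alpha_1$ everywhere. Thus $u\equiv x$. Its linearization is complex linear and invertible, so the count is $1$.

**Step 3: $n(\mathfrak a_R)=n(\mathfrak a_+)\,n(\mathfrak a_-)$ for large $R$.** Make the two problems for $\mathfrak a_\pm$ regular by perturbing $\mathfrak a_\pm$ in a compact subset of $(0,2)\times S^1\times W$. Use the same perturbations in $\mathfrak a_R$. None of the three counts changes.

The energy bound for $\mathfrak a_R$ is independent of $R$. So (T) and Lemma 6 give $C^\infty$ bounds independent of $R$.

Let $a_\pm(s)$ be the action of a solution on the two necks, at distance $s$ from the start of the neck. These functions decrease. By (T),
$$a_\pm(s)\le\theta_\pm H(x)+\eta\qquad(s\ge T).$$
Beyond these circles the curvature vanishes. By (1), the remaining energy is
$$0\le a_+(s)+a_-(s)-H(x)\le2\eta .$$
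In particular $|a_\pm(s)-\theta_\pm H(x)|\le\eta$ for all $s\ge T$.

As in §5.3, for small $\eta$ the solution is close to $x$ on the rest of both necks and on the output end. Since the remaining energy is small, it is also close to $x$ on the pair of pants.

Therefore, as $R\to\infty$, every sequence of solutions has a subsequence converging, with no further breaking, to a triple. The triple consists of a solution $u_+$ for $\mathfrak a_+$, a solution $u_-$ for $\mathfrak a_-$, and the constant pair of pants at $x$.

The constant pair of pants is regular of index zero. Regularity gives $\operatorname{ind}u_\pm\ge0$, so total index zero forces $\operatorname{ind}u_\pm=0$. For large $R$, the gluing theorem at the nondegenerate orbit $x$ gives a sign-preserving bijection between such pairs $(u_+,u_-)$ and the index-zero solutions for $\mathfrak a_R$, which are regular. This proves the product formula.

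Steps 1–3 give $1=0$. This contradiction proves Theorem 4. ∎

## 6. Proof of Corollary 5

**The inequalities.** The bound on $w$ is Theorem 3, applied to $\zeta$ and to its inverse.

For $c_{HZ}$ we embed $\Omega$ into a slab. Fix $b_\pm>L_\pm$ and put $\sigma_\pm(q)=\max_{p\in\Omega\cap T_q^*M}p(\pm X)$. The orbit averages of $\sigma_\pm$ are at most $L_\pm$. Approximate $\sigma_\pm$ smoothly from above and add a nonnegative invariant function. This gives smooth functions $k_\pm>\sigma_\pm$ whose orbit averages all equal $b_\pm$.

The function $k=(k_++k_-)/(b_++b_-)$ is positive and has all orbit averages equal to $1$. So $X'=X/k$ generates another nontrivial circle action $\zeta'$. The $\zeta'$-average of $k_+/k$ is $b_+$. Hence the function
$$G(q)=\int_0^1t\,(k_+/k)(\zeta'_tq)\,dt$$
satisfies $dG(X')=k_+/k-b_+$.

On $\Omega$ we have $-k_-/k<p(X')<k_+/k$, and therefore
$$-b_-<(p-dG)(X')<b_+ .$$
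So the symplectomorphism $p\mapsto p-dG$ maps $\Omega$ into the slab of $\zeta'$. Apply Theorem 4 and let $b_\pm\to L_\pm$.

**Slabs.** Theorem 4 gives $c_{HZ}(S)\le b_++b_-$. As in (6), every compact subset of $S$ lies in a starshaped domain with $L_\pm\le b_\pm$. So $w(S,M)\le2\min(b_+,b_-)$.

An effective action has a free orbit, with an invariant neighbourhood $S^1\times\mathbb R^{n-1}$. Over this neighbourhood, $S$ contains
$$(0,1)\times(-b_-,b_+)\times T^*\mathbb R^{n-1}.$$
A disc of any area less than $b_++b_-$ embeds symplectically in the rectangle $(0,1)\times(-b_-,b_+)$. If the area is less than $2\min(b_+,b_-)$, it embeds so that the preimage of the horizontal axis is the real diameter. Taking the product with the identity of $T^*\mathbb R^{n-1}$ gives both lower bounds.

**Optimality.** The sets $\{p(X)^2+\varepsilon|p|^2\le1\}$ are Riemannian codisk bundles with $L_\pm\le1$. As $\varepsilon\to0$ they exhaust the slab $\{|p(X)|<1\}$. So their relative widths and their Hofer–Zehnder capacities tend to $2$. ∎
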